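# An early warning indicator with asymptotically optimal skill using perturbed transfer operators

Claude

*Autonomous unpublished manuscript*

## Abstract

Early warning indicators of regime transitions built on a reduced phase space treat the reduced dynamics as Markovian, and the resulting loss of skill is unknown. We construct an indicator that makes no Markov approximation and uses only the grid boxes visited during the last $N$ days. For a polynomial flow with unknown coefficients, under the chaotic hypothesis and with exponential mixing, its Peirce skill score is within $O(\sqrt{\log N/N})$ of that of the best rule that knows the equations and the infinite record of boxes. No indicator can improve this rate in general by more than a factor $\sqrt{\log N}$. Without hyperbolicity, we bound the loss in terms of the finite-time growth of linearized errors; this bound applies to the T21 barotropic model. We also exhibit a system on which the Markovian indicator has no skill while the score of the new one tends to one. All results are analytical.

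> A coarse record of a deterministic chaotic flow can have very long memory. Transfer operators of weakly perturbed models capture this memory well enough to warn of a transition almost as skilfully as the record permits.

## I. Introduction

Tantet, van der Burgt and Dijkstra [1] proposed an early warning indicator for transitions from zonal to blocked flow in a barotropic model. They estimated transition matrices on a grid in the plane of two empirical orthogonal functions (EOFs). An alarm is raised when the transferred density gives enough weight to the blocked regime. They reported a Peirce skill score near 0.4 at a mean lead of two weeks. They also found that the reduced dynamics has memory, so their indicator may fall short of what the same data allow.

Later studies have used committor functions to forecast climate transitions [2,3] and Markov state models to detect blocking [4]. The bias of the Markov approximation is well documented [5], and delay coordinates [6] and memory kernels [7] reduce it. Optimal alarms for a process of known law go back at least to de Maré [8]. To our knowledge, none of these works bounds the skill lost when the alarm is learned from a finite, coarse record of a deterministic flow.

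Statistical theory gives partial answers. Universal predictors are consistent for all stationary ergodic sequences, but without a rate [9]. Han, Jiang and Wu [10] obtained the optimal prediction risk $\log N/N$ for hidden Markov models with finitely many states. A chaotic flow observed on a grid is generally not such a model, and its likelihood is extremely sensitive to parameters [11]. For Axiom A attractors observed with noise, McGoff et al. [12] proved that maximum likelihood estimation is consistent, again without a rate.

The purpose of this study is to attain the best possible skill at a nearly optimal rate. The main step is an estimate of the probability that a slightly wrong, slightly noisy model reproduces the observed boxes. Its exponential rate matches the entropy of the record up to a power of the noise. Polynomial accuracy in the model coefficients therefore suffices, despite the exponential growth of errors.

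Several tools are borrowed. Small random perturbations [13] and shadowing [14] are classical in hyperbolic dynamics. Mixing over models and averaging over record lengths come from Refs. [10,15], and backward induction from optimal stopping [16]. Our contributions are the estimates of sections III and IV and the bounds on skill in section V.

## II. Reduced dynamics and forecast skill

### A. Model and data

Let $S$ be the one-day map of the model. It is $C^2$ on a closed neighborhood $U=\{x:\operatorname{dist}(x,K)\le u_0\}$ of a compact set $K\subset\mathbb R^d$ with $S(K)\subset K$. The orbit $(x_t)_{t\in\mathbb Z}$, with $x_{t+1}=S(x_t)$, is stationary with law $\mu$ on $K$. We write $A_t=dS(x_t)$ and fix $L\ge2$ bounding $\|dS\|$ and the Lipschitz constant of $S$ on $K$. Constants $C,c>0$ may depend on the system, the grid, the regimes and the prior introduced below. They never depend on the record length or the noise level.

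A Lipschitz observable $g:U\to\mathbb R^q$ defines the reduced phase space, which is divided into boxes $B_1,\dots,B_m$. The datum $Y_t$ is the index of the box containing $g(x_t)$. With $\partial B$ the union of the box boundaries, we assume throughout that

$$\mu\{x:\operatorname{dist}(g(x),\partial B)\le u\}\le Cu\qquad(u>0).\tag{1}$$

Whatever $\mu$ is, (1) holds for Lebesgue-almost every position of the grid lines, because the Hardy–Littlewood maximal function of a finite measure is finite almost everywhere.

The proofs also use a partition $\mathcal C_r$ of $\mathbb R^d$ into cubes of side $r\le1$. Applying the weak maximal inequality to each coordinate modulo $r$, we can position it so that

$$\mu\{x:\operatorname{dist}(x,\partial\mathcal C_r)\le u\}\le Cu/r.\tag{2}$$

We write $h_\mu(S,\mathcal C_r)$ for its entropy rate and $h_\mu(S)$ for the Kolmogorov–Sinai entropy.

The chaotic hypothesis adopted in [1] is used in the following form.

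**(H1)** There is a stationary splitting $\mathbb R^d=E^u_t\oplus E^c_t$ with uniformly bounded projections, $A_tE^u_t=E^u_{t+1}$ and $A_tE^c_t\subset E^c_{t+1}$. For some $\lambda>1$, products of $j$ consecutive matrices $A_t$ expand $E^u$ by at least $c\lambda^j$ and have norm at most $C$ on $E^c$.

**(H2)** For some $r\le 1$, $h_\mu(S,\mathcal C_r)\ge\mathbb E\log J_0$, where $J_t=|\det(A_t|E_t^u)|$.

Both hold for the Sinai–Ruelle–Bowen (SRB) measure of a hyperbolic attractor of a smooth flow. There $E^c$ is the sum of the stable and flow directions. One has $h_\mu(S)=\mathbb E\log J_0$ [17], and $S$ is entropy-expansive, so every partition of small diameter has full entropy [18].

Mixing will serve only to estimate one base rate:

**(M)** $|\operatorname{Cov}(f(x_0),f'(x_k))|\le C\|f\|_{\rm Lip}\|f'\|_{\rm Lip}e^{-ck}$ for Lipschitz functions $f,f'$.

### B. Alarms and their skill

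The zonal and blocked regimes are disjoint sets $\mathsf Z,\mathsf B$ of boxes. An *excursion* starts on day 0 on the event

$$E=\{Y_{-1}\in\mathsf Z,\ Y_0\notin\mathsf Z\cup\mathsf B\}.$$

It ends on the first day $T>0$ with $Y_T\in\mathsf Z\cup\mathsf B$, and it is an *occurrence* on $O=\{Y_T\in\mathsf B\}$. We assume $\nu=\mathbb P(E)>0$ and $p=\mathbb P(O\mid E)\in(0,1)$. Distinct excursions do not overlap, so stationarity gives

$$\sum_{n\ge0}\mathbb P(E,\,T>n)\le1,\qquad \mathbb P(E,\,T>N)\le 1/N.\tag{3}$$

A *rule* $\rho$ chooses an alarm day $\tau\in\{0,1,\dots,\infty\}$ and announces a lead $\ell$ from a fixed finite set $I$. Its decision on day $t$ may depend on all $Y_s$ with $s\le t$. Given a tolerance $\epsilon\in[0,\infty]$, a *hit* is the event $O\cap\{\tau<T,\ |T-\tau-\ell|\le\epsilon\}$. The Peirce skill score, with the timing requirement of [1], is

$$\mathrm{PSS}(\rho)=\mathbb P(\text{hit}\mid E,O)-\mathbb P(\tau<T\mid E,O^c)=\frac{\mathbb E[1_E\Phi_p(\rho)]}{\nu p(1-p)},\tag{4}$$

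where

$$\Phi_p(\rho)=(1-p)1_{\rm hit}-p\,1_{\{\tau<T\}\cap O^c}.$$

Let $\mathrm{PSS}^*$ be the supremum over all rules, including those designed with knowledge of $S$, $g$ and $\mu$. The indicator of [1], for any critical probability and with $I$ its set of lags, is one such rule. Long warning times can be enforced through $I$ and $\epsilon$.

## III. Perturbed transfer operators and their estimation

### A. A mixture of candidate models

A *candidate* $\theta$ consists of a dimension $d_\theta$, a Borel self-map $S_\theta$ of $\mathbb R^{d_\theta}$ and a Borel observable $g_\theta$. We take countably many candidates, with prior weights $\pi_\theta>0$ of sum one. For a fixed large constant $M_0$, define

$$\Gamma(\delta)=\min\{\log(1/\pi_\theta):\ d_\theta=d,\ \sup|S_\theta|\le M_0,\ |S_\theta-S|+|g_\theta-g|\le\delta\text{ on }U\}.$$

We call the system *finitely parametrized* if $\Gamma(\delta)\le C\log(1/\delta)$ for $\delta\le1/2$.

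One prior achieves this for all polynomial flows with polynomial observables. List all dimensions, integer radii, and polynomial vector fields and observables with dyadic rational coefficients. Let $S_\theta$ be the one-day map, set to zero when the solution leaves the ball of the chosen radius. Take $\pi_\theta$ proportional to $2^{-\text{length}}$ in a prefix-free binary description. By Gronwall's inequality, rounding the true coefficients to $O(\log(1/\delta))$ digits gives accuracy $\delta$. The forecaster need not know the dimension, the degree or the coefficients.

Let $\varphi_\sigma$ be the density of $\mathcal N(0,\sigma^2\mathrm{Id})$. For $\eta=2^{-j}$, $j\ge1$, define a perturbed transfer operator and observation weights by

$$\mathcal Lf(x')=\int\varphi_{\eta^3}(x'-S_\theta x)f(x)\,dx,\qquad w_y(x)=(1-\eta)1_{B_y}(g_\theta x)+\frac\eta m .$$

They assign to a sequence of boxes the probability

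$$Q_{\theta,\eta}(y_1,\dots,y_n)=\int w_{y_n}\mathcal L\,w_{y_{n-1}}\cdots\mathcal L\,w_{y_1}\varphi_1\,dx .$$

This is the law of the boxes emitted by a hidden chain $X_{t+1}=S_\theta X_t+\eta^3\xi_t$ with standard Gaussian $X_1$ and $\xi_t$. With probability $\eta$, the box is replaced by a uniform draw. The noise belongs to the forecaster's model only; the data remain deterministic. We use the mixture

$$Q=\sum_\theta\sum_{j\ge1}\frac{\pi_\theta}{j(j+1)}\,Q_{\theta,2^{-j}}.$$

Write $Y_1^N=(Y_1,\dots,Y_N)$, and let $H_Y=H(Y_1\mid Y_{\le0})$ be the entropy rate of the record. The error of $Q$ is measured by its redundancy

$$R_N=\mathbb E[-\log Q(Y_1^N)]-NH_Y=\sum_{t=0}^{N-1}\mathbb E\kappa_t,\tag{5}$$

where

$$\kappa_t=\mathrm{KL}\big(\mathbb P(Y_{t+1}\in\cdot\mid Y_{\le t})\,\big\|\,Q(\cdot\mid Y_1^t)\big)$$

is a Kullback–Leibler divergence. Since the comparison is with the infinite past, $R_N$ includes memory effects as well as estimation errors.

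### B. Probability of the observed record

Along the true orbit, define an operator $D$ on $(\mathbb R^d)^N$ by $(De)_1=e_1$ and $(De)_{t+1}=e_{t+1}-A_te_t$. Set

$$M=D^*D+\eta^2\mathrm{Id},\qquad\Delta_N(\eta)=\tfrac12\log\det M.$$

The next estimate needs neither hyperbolicity nor mixing.

**Proposition 1.** *For $\eta=2^{-j}$ and $\eta\le r\le1$,*

$$R_N\le\Gamma(\eta^4)+\mathbb E\Delta_N(\eta)-Nh_\mu(S,\mathcal C_r)+C(1+N\eta)\log(1/\eta).\tag{6}$$

*Proof.* Choose $\theta$ attaining $\Gamma(\eta^4)$. Replacing $Q$ by its component $Q_{\theta,\eta}$ costs at most $\Gamma(\eta^4)+C\log(1/\eta)$, so it suffices to treat this component.

*Step 1: refining the record.* The observed grid may carry only part of the entropy of the flow. We therefore let $W_t$ be the pair formed by $Y_t$ and the cube of $\mathcal C_r$ containing $x_t$.

Let the hidden chain also emit one of the at most $C\eta^{-d}$ cubes meeting $U$, conditionally independently of the box. With probability $1-\eta$ it emits the cube containing $X_t$, or a fixed cube if that one does not meet $U$. Otherwise it emits a uniform draw. The resulting law $\widetilde Q$ has marginal $Q_{\theta,\eta}$.

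Conditioning lowers entropy, and passing to a marginal lowers divergence. Hence

$$\begin{aligned}
\mathbb E[-\log Q_{\theta,\eta}(Y_1^N)]-NH_Y
&\le\mathbb E\,\mathrm{KL}\big(\mathbb P(Y_1^N\in\cdot\mid W_{\le0})\,\|\,Q_{\theta,\eta}\big)\\
&\le\mathbb E\,\mathrm{KL}\big(\mathbb P(W_1^N\in\cdot\mid W_{\le0})\,\|\,\widetilde Q\big)\\
&=\mathbb E[-\log\widetilde Q(W_1^N)]-NH_W .
\end{aligned}\tag{7}$$

Here $H_W\ge h_\mu(S,\mathcal C_r)$.

*Step 2: following the true orbit.* Fix the orbit and write $X_t=x_t+e_t$. The density of $e$ under the model is

$$f(e)=\varphi_1(x_1+e_1)\prod_{t=1}^{N-1}\varphi_{\eta^3}\big((De)_{t+1}-b_t\big),$$

where $b_t=S_\theta(x_t+e_t)-x_{t+1}-A_te_t$. We have

$$|b_t|\le\eta^4+C|e_t|^2 .$$

This follows from Taylor's formula when $|e_t|\le u_0$, and from $|S_\theta|\le M_0$ otherwise.

Consider the Gaussian law $\mathcal G=\mathcal N(0,\eta^6M^{-1})$. Its covariance is at most $\eta^4\mathrm{Id}$, so

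$$\mathbb E_{\mathcal G}|e_t|^2\le d\eta^4,\qquad\mathbb E_{\mathcal G}|b_t|^2\le C\eta^8 .$$

Also $\mathbb E_{\mathcal G}|De|^2=\eta^6\operatorname{tr}(DM^{-1}D^*)\le Nd\,\eta^6$. Minkowski's inequality then gives

$$\sum_{t<N}\mathbb E_{\mathcal G}|(De)_{t+1}-b_t|^2\le\eta^6(Nd+CN\eta).$$

The differential entropy of $\mathcal G$ is $\frac{Nd}2\log(2\pi e\eta^6)-\Delta_N$. Subtracting it from $\mathbb E_{\mathcal G}[-\log f]$ yields

$$\mathrm{KL}(\mathcal G\|f)\le\Delta_N+3d\log(1/\eta)+C+CN\eta.\tag{8}$$

*Step 3: emitting the correct labels.* Let $\omega_t(e_t)$ be the probability that $x_t+e_t$ emits $W_t$. By Jensen's inequality,

$$-\log\widetilde Q(W_1^N)\le\mathrm{KL}(\mathcal G\|f)+\sum_{t=1}^N\mathbb E_{\mathcal G}[-\log\omega_t].\tag{9}$$

We always have $-\log\omega_t\le C\log(1/\eta)$. If $x_t+e_t$ lies in the correct cube and $g_\theta(x_t+e_t)$ in the correct box, then $-\log\omega_t\le4\eta$.

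Put $\delta_t=\min\{\operatorname{dist}(g(x_t),\partial B),\operatorname{dist}(x_t,\partial\mathcal C_r)\}$, which is bounded. A wrong box or cube requires $\eta^4+C|e_t|\ge\delta_t$. By Chebyshev's inequality, this has $\mathcal G$-probability at most $\min(1,C\eta^4/\delta_t^2)$. By (1) and (2), its average over orbits is at most

$$\int_0^1\mathbb P\big(\delta_t\le C\eta^2/\sqrt s\big)\,ds\le C\eta^2/r\le C\eta .$$

The sum in (9) therefore has expectation at most $CN\eta\log(1/\eta)$. Combining (7)–(9) proves (6). ∎

## IV. Memory and the growth of errors

It remains to show that the determinant in (6) nearly cancels the entropy.

### A. Under the chaotic hypothesis

**Proposition 2.** *Under* (H1) *and* (H2), *for all small $\eta=2^{-j}$,*

$$R_N\le\Gamma(\eta^4)+C(1+N\eta)\log(1/\eta).\tag{10}$$

*In the finitely parametrized case, $R_N\le C\log N$ for $N\ge2$.*

*Proof.* We use the linear shadowing construction, with damping to control the neutral direction of the flow. Fix an isometry $\iota:E_1^u\to E_N^u$. Given $\xi\in(\mathbb R^d)^N$, split each $\xi_t=\xi_t^u+\xi_t^c$. Define $e=G\xi$ by $e_t=e^u_t+e^c_t$ and

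$$\begin{aligned}
e_1^c&=\xi_1^c,& e^c_{t+1}&=(1-\eta)A_te^c_t+\xi^c_{t+1},\\
e_N^u&=\iota\,\xi_1^u,& e^u_t&=(A_t|E^u_t)^{-1}(e^u_{t+1}-\xi^u_{t+1}).
\end{aligned}$$

Choose orthonormal bases of each $E_t^u$ and $E_t^c$, the same for $e$ and $\xi$. The map $e\mapsto\xi$ splits into two parts. The $c$-part is unit triangular. After reordering rows, the $u$-part is block triangular with diagonal blocks $-A_t|E^u_t$, $t<N$, and $\iota^{-1}$. Thus

$$|\det G|^{-1}=\prod_{t<N}J_t.$$

Now let $\xi$ be standard Gaussian. Summing geometric series in (H1) gives $\mathbb E_\xi|e^u_t|^2\le C$, $\mathbb E_\xi|e_t^c|^2\le C/\eta$ and $\mathbb E_\xi|e_1|^2\le C$. Moreover,

$$(De)_{t+1}=\xi_{t+1}-\eta A_te^c_t,$$

and the two terms are independent and centered. It follows that

$$\operatorname{tr}(G^*MG)=\mathbb E_\xi|De|^2+\eta^2\mathbb E_\xi|e|^2\le Nd+C+CN\eta.$$

Any positive definite matrix $P$ of size $Nd$ satisfies $\log\det P\le\operatorname{tr}P-Nd$. Taking $P=G^*MG$ gives

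$$\Delta_N(\eta)\le\sum_{t<N}\log J_t+C+CN\eta.$$

Take expectations and insert this in (6), with $r$ from (H2), to obtain (10). For the last statement, take $\eta$ of order $1/N$. ∎

### B. Without hyperbolicity

There is numerical evidence that atmospheric models violate uniform hyperbolicity, notably during blocking [19]. We therefore also consider *dissipative polynomial flows*. By this we mean that the vector field and $g$ are polynomial, and that $S$ maps some closed ball $\mathbb B\supset K$ into its interior.

The T21 model of [1] is such a flow in coordinates where the kinetic energy is $|x|^2/2$. Its Jacobian term conserves energy, its damping is linear and its forcing is constant. Hence $\frac{d}{dt}|x|^2\le C-c|x|^2$, and every large ball is mapped into its interior.

Let $\Psi_j=d(S^j)(x_{-j})$ and

$$\Lambda_n=\frac1{2n}\,\mathbb E\log\det\sum_{j=0}^n\Psi_j\Psi_j^*.$$

The matrix in this formula is the covariance of unit daily errors accumulated by the linearized model over $n$ days.

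**Proposition 3.** *For a dissipative polynomial flow, any invariant measure satisfying* (1)*, and $2\le n\le N$,*

$$\frac{R_N}N\le\Lambda_n-h_\mu(S)+C\Big(\frac{\log n}n+\frac nN\Big).\tag{11}$$

*If $\mu$ is an ergodic SRB measure, then $\limsup_n\Lambda_n\le h_\mu(S)$.*

*Proof.* Choose a dyadic $\eta\in[L^{-2n}/2,L^{-2n}]$ and set $r=\eta$. Then $\Gamma(\eta^4)\le Cn$.

*The determinant.* Cut the $N$ days into blocks of length $n$. By Fischer's inequality, $\det M$ is at most the product of the determinants of the corresponding diagonal blocks. The quadratic form of the block with days $1,\dots,n$ is at most

$$|e_1|^2+\sum_{t<n}|e_{t+1}-A_te_t|^2+|A_ne_n|^2+\eta^2|e|^2,$$

and the other full blocks are bounded by shifts of this expression.

Change variables to $z_1=e_1$, $z_{t+1}=e_{t+1}-A_te_t$. This change has determinant one, and $|e|\le L^n|z|$. Also $A_ne_n=Fz$, where $Fz=\sum_{t=1}^nA_n\cdots A_tz_t$. The form is therefore at most

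$$(1+L^{-2n})(|z|^2+|Fz|^2).$$

Now $\det(\mathrm{Id}+F^*F)=\det(\mathrm{Id}+FF^*)$, and $\mathrm{Id}+FF^*$ has the law of the matrix defining $\Lambda_n$. A final incomplete block contributes at most $Cn$. Thus

$$\mathbb E\Delta_N\le N\Lambda_n+CNL^{-2n}+Cn.\tag{12}$$

*The entropy.* We use two published results about the tail entropy $h^*(f,r)$ of a self-map $f$ of a compact manifold.

- For continuous $f$, any invariant measure and any finite partition of diameter at most $r$, the entropy of $f$ exceeds the entropy rate of the partition by at most $h^*(f,r)$ [18].
- For an analytic map of a compact analytic manifold, $h^*(f,r)\le C\log|\log r|/|\log r|$ for small $r$ [20].

To apply them, rescale $\mathbb B$ to the unit ball. Let $\mathrm{pr}$ be the projection of the sphere $\mathbb S^d$ onto $\mathbb B$, and let $s(x)=(x,\sqrt{1-|x|^2})$. Since $S(\mathbb B)$ lies in the open ball, $f=s\circ S\circ\mathrm{pr}$ is analytic on the sphere. It satisfies $f\circ s=s\circ S$, and $s$ is Lipschitz on $S(\mathbb B)$, which supports $\mu$. Therefore

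$$h_\mu(S,\mathcal C_\eta)\ge h_\mu(S)-C\log n/n .$$

Together with (6) and (12), this proves (11).

*The limit.* Apply Oseledets' theorem to $\Psi_j^*$, viewed as a cocycle over the backward shift. It has the Lyapunov exponents $\lambda_i$ of $S$. Choose an orthonormal basis $v_i$ adapted to its filtration. Hadamard's inequality gives

$$\det\sum_{j\le n}\Psi_j\Psi_j^*\le\prod_i\sum_{j\le n}|\Psi_j^*v_i|^2 .$$

The logarithm of the right side, divided by $2n$, is uniformly bounded and tends to $\sum_i\max(\lambda_i,0)$. For an SRB measure this sum equals $h_\mu(S)$ [21]. ∎

## V. Early warning

### A. The indicator

When an excursion starts, we form a law for the future boxes from the last $N$ days:

$$V=\frac1N\sum_{n=1}^NQ(\,\cdot\mid Y_{1-n},\dots,Y_0).$$

We also let $\hat p$ be the fraction of the excursions started in this record that have reached $\mathsf B$, with $\hat p=1/2$ if there are none.

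For a word $y=(y_1,\dots,y_t)$ that avoids both regimes, the value of raising the alarm now is

$$v(y)=\max_{\ell\in I}\Big\{(1-\hat p)\,V(O,\,T\le N,\,|T-t-\ell|\le\epsilon\mid y)-\hat p\,V(O^c,\,T\le N\mid y)\Big\}.$$

Set $\bar v=0$ on words of length $N$, and recursively

$$\bar v(y)=\max\Big\{v(y),\sum_{i\notin\mathsf Z\cup\mathsf B}V(i\mid y)\,\bar v(yi)\Big\}.$$

The indicator $\rho_N$ raises the alarm on the first day $t<N$ on which $\bar v=v$, and announces a maximizing lead. By backward induction [16], it maximizes the $V$-expectation of $\Phi_{\hat p}1_{\{T\le N\}}$. In place of a fixed critical probability, it compares an immediate alarm with the value of waiting.

### B. Skill of the indicator

**Lemma.** *For every $N\ge2$,*

$$\mathrm{PSS}^*-\mathrm{PSS}(\rho_N)\le\frac{\sqrt{2\nu R_{2N}/N}+2\,\mathbb E|\hat p-p|+1/N}{\nu p(1-p)}.\tag{13}$$

*Proof.* Consider the stopped word $(Y_1,\dots,Y_{\min(T,N)})$. Let $P_*$ be its true law given $Y_{\le0}$, and let $V_n$ be its law under the $n$-th term of $V$. We also write $V$ for the average of these laws.

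Let $E_n$ be the event that an excursion starts on day $n$, and let $T_n$ be its length. The chain rule and stationarity give

$$\mathbb E[1_E\mathrm{KL}(P_*\|V_n)]=\mathbb E\Big[1_{E_n}\sum_{t=n}^{n+\min(T_n,N)-1}\kappa_t\Big].$$

Excursions are disjoint, so summing over $n\le N$ counts each $\kappa_t$, $t<2N$, at most once. By (5) and convexity,

$$\mathbb E[1_E\mathrm{KL}(P_*\|V)]\le R_{2N}/N .$$

The Pinsker and Cauchy–Schwarz inequalities then bound the total variation distance:

$$\mathbb E[1_E\mathrm{TV}(P_*,V)]\le\sqrt{\nu R_{2N}/(2N)}.$$

Fix the past and any rule $\rho$. The gain $\Phi_p(\rho)1_{\{T\le N\}}$ is a function of the stopped word with values in an interval of length one. Replacing $(P_*,p)$ by $(V,\hat p)$ changes its expectation by at most $\mathrm{TV}(P_*,V)+|\hat p-p|$. The same holds for $\rho_N$, which is optimal after the replacement.

The truncated gain of $\rho$ thus exceeds that of $\rho_N$, in conditional mean, by at most twice this amount. On $\{T>N\}$ the full gains differ by at most one. Integrating over $E$ and using (3) and (4) proves (13). ∎

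Appendix A shows that (M) implies $\mathbb E|\hat p-p|\le C/\sqrt N$. Combining the lemma with Propositions 2 and 3 gives our main results. They hold for every choice of regimes, leads and tolerance.

**Theorem 1.** *For a finitely parametrized system satisfying* (1), (H1) *and* (H2),

$$\mathrm{PSS}^*-\mathrm{PSS}(\rho_N)\le C\sqrt{\frac{\log N}N}+C\,\mathbb E|\hat p-p| .$$

*If* (M) *also holds, the loss is at most $C\sqrt{\log N/N}$.*

**Theorem 2.** *For a dissipative polynomial flow, any invariant measure satisfying* (1)*, and $2\le n\le N$,*

$$\mathrm{PSS}^*-\mathrm{PSS}(\rho_N)\le C\Big(\big(\Lambda_n-h_\mu(S)\big)_++\frac{\log n}n+\frac nN\Big)^{1/2}+C\,\mathbb E|\hat p-p| .$$

For any ergodic SRB measure, the loss in Theorem 2 tends to zero, by Proposition 3 and the ergodic theorem. Suppose in addition that (M) holds and that $\Lambda_n-h_\mu(S)\le Cn^{-a}$ with $0<a<1$. Taking $n\approx N^{1/(1+a)}$ then gives a loss of $O(N^{-a/(2+2a)})$.

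### C. Comparison with other indicators

The exponent in Theorem 1 cannot be improved.

**Theorem 3.** *There is an analytic one-parameter family of maps, satisfying all the hypotheses of Theorem 1 with uniform constants, with the following property. Take $\epsilon=\infty$ and $N$ large. Every rule that uses no observation before day $1-N$ loses at least $c/\sqrt N$ relative to $\mathrm{PSS}^*$ for some member of the family.*

The proof is in Appendix B.

We say that a rule has *window $k$* if each decision depends only on the latest $k$ boxes. With its matrices held fixed, the indicator of [1] has window one. Its extensions by delay coordinates have finite windows.

**Proposition 4.** *There is a system satisfying the hypotheses of the first statement of Theorem 1 for which:*

1. *every rule of window one has $\mathrm{PSS}\le0$;*
2. *every rule of window $k$ has $\mathrm{PSS}\le1-c/k$;*
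3. $\mathrm{PSS}(\rho_N)\ge1-C\sqrt{\log N/N}$.

The proof is in Appendix C. In that system, a given word of length $k$ appears in an independent training run of $N$ days with probability at most $N2^{-k}$. Transition matrices obtained by counting are thus limited to $k=O(\log N)$, and their loss is at least of order $1/\log N$.

## VI. Summary, Discussion and Conclusions

We have replaced transition matrices on the reduced phase space by a mixture of perturbed transfer operators, and the critical probability by an optimal stopping rule. Under the chaotic hypothesis, the full memory of the record and the ignorance of the equations together cost only $O(\log N)$ in log-likelihood. This extends the order known for finite hidden Markov models [10] to deterministic flows observed on almost any grid. With exponential mixing, the resulting indicator matches or exceeds every other rule based on the same boxes, including that of [1], up to $O(\sqrt{\log N/N})$.

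Polynomial equations are not essential. If $S$ and $g$ are analytic, piecewise Taylor polynomials of degree $O(\log(1/\delta))$ give $\Gamma(\delta)=O(\log^{d+1}(1/\delta))$. Equations (10) and (13) then give the same rate up to logarithms.

The results have three limitations.

- They concern attainable skill, not computing cost. The indicator involves a countable mixture and integrals over the hidden phase space, and is far more expensive than that of [1].
- The constants grow with the dimension and the number of coefficients. We claim no numerical score for the T21 model at the record length used in [1].
- Hypotheses (H1), (H2) and (M) are not known for that model. Theorem 2 avoids them, but its rate depends on the convergence of $\Lambda_n$ and $\hat p$, and we have not proved that the model has an SRB measure.

It remains open whether the factor $\sqrt{\log N}$ between Theorems 1 and 3 can be removed, and whether a practical filter can approach the same skill.

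## Appendix A: Estimation of the base rate

Let $F$ be the indicator that an excursion starts on day 1 and ends in $\mathsf B$, viewed as a function of $x_0$. Let $F_n$ require in addition that its length be at most $n$.

Suppose that $g(x_0),\dots,g(x_{n+1})$ all lie farther than $u$ from $\partial B$. Then $F_n$ is constant on the points of $K$ within $\delta=cuL^{-n}$ of $x_0$. By (1), the Lipschitz function

$$\widetilde F=\max\big(0,\,1-\operatorname{dist}(\cdot,\{F_n=1\})/\delta\big)$$

therefore satisfies $\mathbb E|F-\widetilde F|\le\mathbb P(E,T>n)+Cnu$ for $n\ge1$. Taking $u=L^{-n}$ and using (M),

$$|\operatorname{Cov}(F(x_0),F(x_k))|\le4\,\mathbb P(E,T>n)+CnL^{-n}+CL^{4n}e^{-ck}.$$

Choose $n=\lceil c'k\rceil$ with $c'$ small. By (3), the right side is summable in $k$. The same argument applies to the indicator that an excursion starts.

Let $\hat\nu$ and $\hat\nu\hat p$ be the empirical frequencies of starts and of completed occurrences. They differ from ergodic averages of these two indicators by $O(1/N)$, so their mean errors are $O(N^{-1/2})$. Finally,

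$$\nu|\hat p-p|\le|\hat\nu\hat p-\nu p|+|\hat\nu-\nu| .$$

## Appendix B: Optimality of the rate

For $|\beta|\le\beta_0$ small, let $f_\beta(x)=4x+\beta\sin4\pi x$. On an annulus around the unit circle, set

$$S_\beta(re^{2\pi ix})=e^{2\pi if_\beta(x)}.$$

The observable is the identity, and the boxes are the quadrants, numbered $0,1,2,3$. We take $\mathsf Z=\{0\}$, $\mathsf B=\{3\}$, and the invariant measure on the circle with density $\varrho_\beta$.

Conditions (1), (H1), (H2) and (M) are standard for expanding circle maps and hold uniformly in $\beta$. Here $E^u$ is tangent to the circle and $E^c$ is radial. The candidates are the maps with dyadic $\beta$. At $\beta=0$ the boxes are independent and uniform, $\nu=1/8$ and $p=1/2$.

**Uniform expansion.** Each quadrant is mapped onto the circle, with inverse branch $\psi_j$. For a word $w$, let $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$. Then

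$$\mathbb P_\beta(w)=\int_0^1\varrho_\beta(\psi_wx)\,\psi_w'(x)\,dx.\tag{B1}$$

The branches extend holomorphically in $(\beta,x)$ to a fixed complex neighborhood of $\{0\}\times[0,1]$. There they are contractions with $\psi_j'=\frac14+O(\beta)$ and $\psi_j''=O(\beta)$. The density $\varrho_\beta=1+O(\beta)$ extends too, by perturbation of the simple leading eigenvalue of the transfer operator on bounded holomorphic functions [22].

Let $k_w(\beta,x)$ be the normalized integrand of (B1), which is the density of the next state given $w$. By bounded distortion, it is holomorphic and equals $1+O(\beta)$, uniformly in $w$.

The probability that the next regime visited after $w$ is $\mathsf B$ is

$$q_\beta(w)=\sum_{n\ge0}\ \sum_{w'\in\{1,2\}^n}\int_0^1k_w(\beta,\psi_{w'3}x)\,\psi'_{w'3}(x)\,dx .$$

Each of the $2^n$ terms is $O(3^{-n})$. Cauchy's estimates give, uniformly in $w$,

$$q_\beta(w)=\tfrac12+\beta a(w)+O(\beta^2),\qquad|a(w)|\le C.$$

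The base rate is a weighted mean of $q_\beta(01)$ and $q_\beta(02)$, so $p_\beta=\frac12+\beta b+O(\beta^2)$ for a constant $b$.

For $\epsilon=\infty$ we have $\Phi_p=1_{\{\tau<T\}}(1_O-p)$. Conditioning on the data up to the alarm, any rule as in Theorem 3 satisfies

$$\mathrm{PSS}_\beta(\rho)=32\beta\,\mathbb E_\beta X_\rho+O(\beta^2),\qquad X_\rho=1_{E\cap\{\tau<T\}}\big(a(Y_{1-N},\dots,Y_\tau)-b\big).\tag{B2}$$

**Some rule has skill of order $|\beta|$.** The first variation of the transfer operator, applied to the function $1$, is proportional to $\sum_{j=0}^3\cos\pi(x+j)=0$. Hence $\partial_\beta\varrho_\beta=0$ at $\beta=0$. Differentiating the integrand of (B1) then gives

$$\partial_\beta k_{0j}(0,x)=-\pi\Big[(-1)^j\cos\pi x+\cos\frac{\pi(j+x)}4\Big]+\text{const}.$$

At $\beta=0$, let $\chi(x)=1_O-\frac12$, as a function of the next state. It is odd under $x\mapsto1-x$, has modulus $\frac12$, and equals $-\frac12$ on $(0,\frac14)$. The function $\cos\frac{\pi(1+x)}4-\cos\frac{\pi(2+x)}4$ is even under the same reflection. Therefore

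$$a(01)-a(02)=2\pi\int_0^1\chi(x)\cos\pi x\,dx\le-2(\sqrt2-1).$$

The rule that warns on day 0 exactly when $Y_0=1$ has score $\beta\,(a(01)-a(02))+O(\beta^2)$. The rule that does so exactly when $Y_0=2$ has the opposite score. Thus $\mathrm{PSS}^*_\beta\ge|\beta|/2$ for small $\beta$.

**The sign of $\beta$ cannot be learned.** Compositions of inverse branches move by $O(\beta)$, uniformly in their length. Hence (B1) gives, for words of length $n$,

$$\log\big(4^n\mathbb P_\beta(w)\big)=-\pi\beta\sum_{t=1}^n\cos4\pi x_t+O(n\beta^2+|\beta|),$$

where $(x_t)$ is any orbit of $f_0$ with itinerary $w$. The sum has mean zero under $\mathbb P_0$. On $2N$ consecutive days, it follows that

$$\mathrm{KL}(\mathbb P_0\|\mathbb P_\beta)\le C(N\beta^2+|\beta|).$$

The variable $X_\rho$ is bounded, and $X_\rho1_{\{T\le N\}}$ depends on only $2N$ days. For $\beta>0$, Pinsker's inequality, (3) and (B2) give

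$$\mathrm{PSS}_\beta(\rho)+\mathrm{PSS}_{-\beta}(\rho)\le C\beta\Big(\sqrt{N\beta^2+\beta}+\frac1N+\beta\Big).$$

Take $\beta=c_1/\sqrt N$ with $c_1$ small and $N$ large. The right side is then at most $\beta/2$, whereas $\mathrm{PSS}^*_\beta+\mathrm{PSS}^*_{-\beta}\ge\beta$. One of the two losses is at least $\beta/4$, which proves Theorem 3. ∎

## Appendix C: Rules with a finite window

Consider the map $(x,\phi)\mapsto(2x,\phi+\alpha)$ of the torus, with $\alpha=(3-\sqrt5)/2$ and Lebesgue measure. Embed the torus in $\mathbb C^2$ and extend the map by radial projection. A box records the half of the circle containing $x$ and the quadrant containing $\phi$. The candidates are the maps with dyadic $\alpha$.

Conditions (1) and (H1) hold, with $E^u$ along $x$. Condition (H2) holds because fine partitions generate the doubling factor.

Let $\mathsf Z$ be given by $\phi\in[-\frac14,\frac14)$ and $\mathsf B$ by $\phi\in[\frac12,\frac34)$, and let $I=\{1\}$. Then $E=\{\phi_0\in[\frac14,\frac12)\}$ and $T=1$. The excursion is an occurrence exactly when $\phi_0<\phi^*=\frac34-\alpha$.

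The infinite past determines $\phi_0$, so $\mathrm{PSS}^*=1$. The discrepancy bound for the golden rotation gives $|\hat p-p|=O(\log N/N)$. Statement 3 of Proposition 4 now follows from Theorem 1.

Given $E$, the current box is independent of $O$. This proves statement 1.

Since $\alpha$ is badly approximable,

$$\operatorname{dist}\big(\phi^*-j\alpha,\tfrac14\mathbb Z\big)\ge \frac c{j+1}\qquad(j\ge0).$$

The last $k$ quadrants are therefore constant for $\phi_0$ in an interval of radius $c/k$ about $\phi^*$. The coordinate $x$ is independent of $\phi$, so a rule of window $k$ warns with the same probability on both halves of this interval. One half consists of occurrences and the other of non-occurrences. The missed and false alarms together cost at least $c/k$, which proves statement 2.

Finally, the halves visited by $x$ are independent fair bits. This gives the bound $N2^{-k}$ quoted in section V C. ∎
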